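# Stability of conditional Tsallis entropy in the presence of a quantum memory: Optimal exponents and constants, and the threshold $q=2$

Claude

*Autonomous unpublished manuscript*

The Tsallis entropy is known to be stable under small deformations of a distribution, uniformly in the number of states. Here the same question is answered for a system correlated with a quantum memory of arbitrary size, when the deformation may also affect the memory. The conditional Tsallis entropy of Petz type is shown to be stable if and only if $q<2$. Its largest change under a deformation of size $\delta$ is of order $\delta^{1-|1-q|}$, and the coefficient is found exactly for every number of states. The sandwiched version is stable for all $q\ge 1/2$, with the optimal exponent $\min\{q,1/q\}$. The loss of regularity for $q>1$ does not occur with a classical memory. It is governed by a sharp matrix inequality, which is proved here.

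## I. INTRODUCTION

An entropy can describe an experiment only if small errors in the probabilities cause small errors in its value, however many states the system has. Lesche [1] made this requirement precise, and found that the Shannon entropy meets it while the Rényi entropy does not. Abe [2] proved that the Tsallis entropy [3] meets it for every $q>0$, and that the normalized Tsallis entropy fails. The exact modulus of continuity of the Tsallis entropy has since been determined [4-6]. These results concern a system considered by itself. If the observer holds a memory correlated with the system, the relevant quantity is a conditional entropy, and its stability has to be uniform in the size of the memory as well.

A system with $W$ states, together with a finite-dimensional quantum memory $B$, is described by an *ensemble*

$$\rho=(\rho_1,\dots,\rho_W),\qquad \rho_i\ge0,\qquad \rho_B=\sum_{i=1}^W\rho_i,\qquad \mathrm{Tr}\,\rho_B=1. \tag{1}$$

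The sum $\sum_i p_i^q$ has two standard noncommutative extensions, the Petz form [7] and the sandwiched form [8]:

$$Q_q(\rho|\omega)=\sum_i\mathrm{Tr}\,\rho_i^{\,q}\,\omega^{1-q},\qquad \tilde Q_q(\rho|\omega)=\sum_i\mathrm{Tr}\left(\rho_i^{1/2}\,\omega^{(1-q)/q}\rho_i^{1/2}\right)^q. \tag{2}$$

Negative powers are taken on the support, and $q\neq1$ throughout. We put $F_q(\rho)=Q_q(\rho|\rho_B)$ and $\tilde F_q(\rho)=\tilde Q_q(\rho|\rho_B)$. The conditional Tsallis and Rényi entropies [9,10] are

$$S_q^{(T)}[\rho]=\frac{F_q(\rho)-1}{1-q},\qquad S_q^{(R)}[\rho]=\frac{\ln F_q(\rho)}{1-q}, \tag{3}$$

and their sandwiched versions are defined with $\tilde F_q$. For a one-dimensional memory they reduce to the entropies of Ref. [2].

In the limit $q\to1$, a bound independent of the memory is due to Alicki, Fannes and Winter [11], and its sharp form to Berta *et al.* [12]. For $q\ne1$, most work concerns different entropies, in which $\omega$ is optimized instead of being set equal to $\rho_B$ [13-15]. Cheng and Liu [16] obtained the exact modulus of continuity of the optimized Rényi entropies for $1/2\le q<1$. Through duality [9] and purification, their result gives a bound of order $\delta^{1/(2q)}$ for $\tilde F_q$ with $1<q\le2$. The closest work is that of Vershynina [10]. It treats the sandwiched versions of Eq. (3) for pairs of states with *equal* memory marginals, and raises the question of continuity bounds for the non-sandwiched entropies.

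In this paper, we answer that question with no assumption on the marginals. We find the range of $q$ in which $S_q^{(T)}$ is stable, the optimal exponent, and the exact leading constant. For the sandwiched version we remove the assumption of equal marginals and find the optimal exponent, which for $q>1$ is $1/q$. The stability theorem of Ref. [2] is the case of a trivial memory.

Section II defines stability and states the results. Section III constructs the deformations that give the lower bounds and the instabilities. Section IV proves the upper bounds and extends the results to fully quantum systems. Section V contains the conclusion.

## II. STABILITY IN THE PRESENCE OF A MEMORY

We measure a deformation by the trace distance $D(\rho,\sigma)=\frac12\sum_i\|\rho_i-\sigma_i\|_1$, and define

$$\Omega_q(W,\delta)=\sup\left\{|F_q(\rho)-F_q(\sigma)|\;:\;D(\rho,\sigma)\le\delta\right\}. \tag{4}$$

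The supremum runs over memories of every finite dimension. The quantity $\tilde\Omega_q$ is defined in the same way from $\tilde F_q$.

It is standard that $F_q$ for $q\le2$, and $\tilde F_q$ for $q\ge1/2$, take their values between $1$ and $W^{1-q}$. The maximum of $S_q^{(T)}$ is $(W^{1-q}-1)/(1-q)$. Lesche's condition therefore becomes

$$\lim_{\delta\to0}\;\sup_{W\ge2}\;\frac{\Omega_q(W,\delta)}{|W^{1-q}-1|}=0. \tag{5}$$

For $0<t<1$, let

$$c(t)=\max_{r>0}\left[r^t-r(1+r)^{t-1}\right]. \tag{6}$$

The bracket is positive and vanishes at both ends, so the maximum is attained at some $r_t$. For example, $c(1/2)=[(\sqrt5-1)/2]^{5/2}$.

**Theorem.** Let $W\ge2$ and $0<\delta\le1$. The Petz form satisfies the following.

- $0<q<1$;

$$(W-1)^{1-q}\delta^q-\delta\;\le\;\Omega_q\;\le\;(W-1+W\delta)^{1-q}\delta^q-q\delta+(1-q)W^{1-q}\delta. \tag{7}$$

- $1<q<2$; with $m=\min\{1,4-2q\}>2-q$ and a constant $C_q$ depending only on $q$,

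$$-C_q\,\delta^m\;\le\;\Omega_q-c(2-q)\left(1-\frac1W\right)^{q-1}\delta^{2-q}\;\le\;5\,\delta^m. \tag{8}$$

- $q\ge2$;

$$\Omega_2=1-\frac1W,\qquad \Omega_q=\infty\quad(q>2). \tag{9}$$

The sandwiched form satisfies

$$\tilde\Omega_q\le W^{1-q}\left[\delta^q+(1-q)\delta\right]\qquad(1/2\le q<1), \tag{10}$$

$$\tilde\Omega_q\le q\,c(1/q)\,\delta^{1/q}+\delta\qquad(q>1), \tag{11}$$

and the exponents $q$ and $1/q$ cannot be increased for any $W$.

Thus Eq. (5) holds for the Petz form exactly when $q<2$, and for the sandwiched form for all $q\ge1/2$.

The theorem also gives the exact leading behavior of the conditional Rényi entropy at fixed $W$. For $0<q<2$,

$$\sup_{D(\rho,\sigma)\le\delta}\left|S_q^{(R)}[\rho]-S_q^{(R)}[\sigma]\right|\;\sim\;\frac{\kappa_q}{|1-q|}\,(W-1)^{|1-q|}\,\delta^{1-|1-q|}\qquad(\delta\to0), \tag{12}$$

where $\kappa_q=1$ for $q<1$ and $\kappa_q=c(2-q)$ for $q>1$. The upper bound follows from $F_q\ge\min\{1,W^{1-q}\}$. The lower bound follows because $F_q$ tends to this minimum along the deformations of Sec. III b.

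## III. LOWER BOUNDS AND INSTABILITIES

### a. Other conditional entropies

The conditional Rényi entropy and the normalized version $(1-1/F_q)/(1-q)$ violate Lesche's condition already for a trivial memory [1,2].

Another candidate is the Abe-Rajagopal conditional entropy [17], in which $F_q$ is replaced by $\sum_i\mathrm{Tr}\rho_i^q/\mathrm{Tr}\rho_B^q$. Take a classical memory with two sectors, one consisting of a single state and the other uniform on $n$ states. Give weight $\delta$ to the second sector if $q<1$, and to the first if $q>1$. In $\sigma$, let $i=1$ with certainty. In $\rho$, make $i$ uniform on the sector of weight $\delta$.

Then $D(\rho,\sigma)\le\delta$. The ratio equals $1$ for $\sigma$, and tends to $W^{1-q}$ for $\rho$ as $n\to\infty$. This entropy is therefore unstable for every $q\neq1$.

### b. Petz form

- $0<q<1$;

Use Lesche's deformation, with no memory: $\sigma=(1,0,\dots,0)$ and $\rho=(1-\delta,\frac{\delta}{W-1},\dots,\frac{\delta}{W-1})$. Then

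$$F_q(\rho)-F_q(\sigma)=(W-1)^{1-q}\delta^q+(1-\delta)^q-1. \tag{13}$$

This gives the lower bound in Eq. (7). It also shows that the exponent in Eq. (10) is optimal.

- $q>1$;

Take $B=\mathbb C^W$ with basis $|i\rangle$. Let $P$ project onto $\sum_i|i\rangle$, and put $P^\perp=1-P$. For $0\le\eta<1$, define

$$A=(1-\eta)P+\frac{\eta P^\perp}{W-1},\qquad \sigma_i=A^{1/2}|i\rangle\langle i|A^{1/2}. \tag{14}$$

Then $\sigma_B=A$, and each $\sigma_i$ has rank one and trace $1/W$. Hence $\sigma_i^q=W^{1-q}\sigma_i$, and

$$Q_q(\sigma|\omega)=W^{1-q}\,\mathrm{Tr}\,A\,\omega^{1-q}. \tag{15}$$

For $\eta>0$, this gives

$$F_q(\sigma)=W^{1-q}\left[(1-\eta)^{2-q}+(W-1)^{q-1}\eta^{2-q}\right]. \tag{16}$$

As $\eta\to0$, $\sigma$ converges to the ensemble with $\eta=0$, for which $F_q=W^{1-q}$. However, Eq. (16) equals $1$ for $q=2$ and diverges for $q>2$. This proves Eq. (9). The failure at $q=2$ is to be expected from duality [9], which pairs this index with the support-dependent index $0$.

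For $1<q<2$, put $t=2-q$, take $\delta$ small, and set

$$\eta=r_t\delta,\qquad \rho_i=(1-\delta)\sigma_i+\frac{\delta P^\perp}{W(W-1)},\qquad \omega=A+\frac{\delta P^\perp}{W-1}. \tag{17}$$

Then $D(\rho,\sigma)\le\delta$ and $(1-\delta)\omega\le\rho_B\le\omega$. Also,

$$\mathrm{Tr}A^t-\mathrm{Tr}A\,\omega^{t-1}=c(t)(W-1)^{1-t}\delta^t. \tag{18}$$

We use Eq. (31), which is proved below independently of this section, with $\rho$ and $\sigma$ interchanged. It gives

$$F_q(\rho)\le(1-\delta)^{1-q}Q_q(\rho|\omega)\le Q_q(\sigma|\omega)+O(\delta^m),$$

uniformly in $W$. By Eqs. (15) and (18),

$$F_q(\sigma)-F_q(\rho)\ge c(t)\left(1-\frac1W\right)^{q-1}\delta^t-O(\delta^m). \tag{19}$$

This is the lower bound in Eq. (8) for small $\delta$. The remaining values of $\delta$ are covered by enlarging $C_q$.

### c. Sandwiched form

For $q>1$, fix $W$ and use Eqs. (14) and (17) with $t=1/q$. The matrix $A\omega^{t-1}$ has constant diagonal, so $\tilde Q_q(\sigma|\omega)=W^{1-q}(\mathrm{Tr}A\,\omega^{t-1})^q$. The same holds with $A$ in place of $\omega$. Both traces in Eq. (18) tend to $1$, and so

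$$\tilde F_q(\sigma)-\tilde Q_q(\sigma|\omega)\sim q\,c(t)\,W^{1-q}(W-1)^{1-t}\delta^t. \tag{20}$$

Write $\omega^{(t-1)/2}\rho_i\,\omega^{(t-1)/2}=X_i+Z$, where the two terms come from the two terms of $\rho_i$. Then $Z$ is an $O(\delta^t)$ multiple of $P^\perp$, and $X_i+Z\to P/W$. Convexity gives

$$\mathrm{Tr}(X_i+Z)^q-\mathrm{Tr}X_i^q\le q\,\mathrm{Tr}\,Z(X_i+Z)^{q-1}=o(\delta^t).$$

Therefore $\tilde F_q(\rho)\le(1-\delta)^{1-q}\tilde Q_q(\rho|\omega)\le\tilde Q_q(\sigma|\omega)+o(\delta^t)$. With Eq. (20), this shows that the exponent in Eq. (11) is optimal.

These effects are absent for a classical memory. If all matrices are diagonal and $q>1$, the partial derivatives of $F_q$ have the form $q\pi_i^{q-1}-(q-1)\sum_j\pi_j^q$, where $\pi$ is a conditional distribution. They lie in $[1-q,1]$, so $|F_q(\rho)-F_q(\sigma)|\le q\delta$.

## IV. STABILITY OF CONDITIONAL TSALLIS ENTROPY

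We use the following standard facts [18]. The function $x^a$ is operator monotone and operator concave for $0<a\le1$, operator convex for $1\le a\le2$, and operator decreasing for $-1\le a<0$. We also use the operator Jensen inequality and Hölder's inequality for the Schatten norms $\|\cdot\|_s$.

For positive matrices $G,H$, we need three further inequalities:

$$\mathrm{Tr}\,G^aH^{1-a}\le a\,\mathrm{Tr}G+(1-a)\mathrm{Tr}H\qquad(0\le a\le1;\ \text{reversed for }a>1), \tag{21}$$

$$\mathrm{Tr}\left(G^{1/2}HG^{1/2}\right)^s\le\mathrm{Tr}\,G^sH^s\qquad(s\ge1), \tag{22}$$

$$\|G^a-H^a\|_{1/a}\le\|G-H\|_1^{\,a}\qquad(0<a<1). \tag{23}$$

The first follows from its scalar version by expanding in the two eigenbases. The second is the Araki-Lieb-Thirring inequality [19]. The third is due to Birman, Koplienko and Solomyak and to Ando [20].

### a. A sharp matrix inequality

**Lemma.** Let $0<t<1$, $A>0$ and $N\ge0$. Then $M=A^t-A^{1/2}(A+N)^{t-1}A^{1/2}$ is positive semidefinite, and

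$$\|M\|_{1/t}\le c(t)\,(\mathrm{Tr}N)^t. \tag{24}$$

Equality holds for the numbers $A=r_t$, $N=1$.

The proof reduces Eq. (24) to its scalar case by Heinävaara's tracial joint spectral measure [21]. Such measures have been applied to relative entropy by Schmitt [22]. The use of Eq. (22) is analogous to the comparison of layer-cake and sandwiched divergences in Ref. [23].

*Proof.* Put $\alpha=1/t$ and $\beta=1/(1-t)$, so that $\alpha\beta=\alpha+\beta$. Let $X=A^t$ and $K=A^{1/2}(A+N)^{t-1}A^{1/2}$. Then $0<K\le X$ and $M=X-K$.

The main theorem of Ref. [21], applied to the function $y\mapsto y_+^\alpha$, gives a positive measure $\mu$ on $\mathbb R^2$ such that

$$\mathrm{Tr}\,(aX+bK)_+^\alpha=\int(ax+bk)_+^\alpha\,d\mu(x,k)\qquad\text{for all real }a,b. \tag{25}$$

Here $(\cdot)_+$ is the positive part, and a factor $\alpha(\alpha+1)$ has been absorbed in $\mu$. We discard the origin. The left side vanishes for $(a,b)=(0,-1)$, for $(-1,1)$, and for $(1,-\gamma)$ with $\gamma$ large. Hence $\mu$ is concentrated on $0<k\le x$. Moreover,

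$$\mathrm{Tr}A=\int x^\alpha d\mu,\qquad \mathrm{Tr}M^\alpha=\int(x-k)^\alpha d\mu. \tag{26}$$

We evaluate one integral in two ways. With $\mathrm B$ the beta function, Eq. (25) gives

$$I:=\int_0^\infty\gamma^{\beta-1}\,\mathrm{Tr}(X-\gamma K)_+^\alpha\,d\gamma=\mathrm B(\beta,\alpha+1)\int x^{\alpha+\beta}k^{-\beta}d\mu. \tag{27}$$

By Sylvester's law of inertia, the number of eigenvalues of $X-\gamma K$ above $u$ equals the number of eigenvalues of $K^{-1/2}(X-u)K^{-1/2}$ above $\gamma$. Integrating this number against $\alpha u^{\alpha-1}\gamma^{\beta-1}$ over $u,\gamma>0$, we obtain

$$I=\frac\alpha\beta\int_0^\infty u^{\alpha-1}\,\mathrm{Tr}\left[K^{-1/2}(X-u)K^{-1/2}\right]_+^\beta du. \tag{28}$$

Now $X-u\le(X-u)_+=A^{1/2}\Phi_uA^{1/2}$, where $\Phi_u=X^{-\alpha}(X-u)_+$. Also $A^{1/2}K^{-1}A^{1/2}=(A+N)^{1/\beta}$. By Eq. (22), the trace in Eq. (28) is therefore at most

$$\mathrm{Tr}\left[\Phi_u^{1/2}(A+N)^{1/\beta}\Phi_u^{1/2}\right]^\beta\le\mathrm{Tr}\,\Phi_u^\beta\,(A+N).$$

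Because $\alpha\beta=\alpha+\beta$, the matrix $\int_0^\infty u^{\alpha-1}\Phi_u^\beta\,du$ is $\mathrm B(\alpha,\beta+1)$ times the identity. Since $(\alpha/\beta)\mathrm B(\alpha,\beta+1)=\mathrm B(\beta,\alpha+1)$, comparison with Eqs. (26) and (27) yields

$$\int n(x,k)\,d\mu\le\mathrm{Tr}N,\qquad n(x,k):=x^{\alpha+\beta}k^{-\beta}-x^\alpha\ge0. \tag{29}$$

With $a=x^\alpha$, we have $x=a^t$ and $k=a(a+n)^{t-1}$. Thus $x-k\le c(t)\,n^t$, by Eq. (6) and homogeneity. Raising this to the power $\alpha$ and integrating gives $\mathrm{Tr}M^\alpha\le c(t)^\alpha\,\mathrm{Tr}N$. ∎

In Secs. IV b-d, $\rho$ and $\sigma$ are ensembles with $D(\rho,\sigma)\le\delta$. We may assume that all $\rho_i,\sigma_i$ are positive definite. Indeed, mixing both ensembles with weight $\epsilon$ of the maximally mixed ensemble does not increase $D$. The values of $F_q$ and $\tilde F_q$ converge as $\epsilon\to0$, since the kernel of the marginal contributes only $O(\epsilon)$.

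We write

$$\Delta_i=\rho_i-\sigma_i,\qquad \nu_i=(\Delta_i)_+,\qquad A=\sigma_B,\qquad N=\sum_i\nu_i,\qquad \omega=A+N. \tag{30}$$

Then $\mathrm{Tr}N\le\delta$, and both marginals are at most $\omega$. By symmetry, it suffices to bound one sign of the difference. We denote by $L_\tau$ the derivative of the map $G\mapsto G^q$ at $\tau$. It is self-adjoint for the trace inner product, and $L_\tau(\tau^{1-q})=q$.

### b. Petz form with $1<q<2$

Put $t=2-q$. We first prove that

$$Q_q(\sigma|\omega)-Q_q(\rho|\omega)\le4\delta^m+t\delta. \tag{31}$$

The proof uses only $\omega>0$ and $\rho_i,\sigma_i\le\omega$. The inequality extends to singular ensembles by mixing them with $\omega/(W\,\mathrm{Tr}\,\omega)$.

By operator convexity, the left side is at most $-\sum_i\mathrm{Tr}\,\Delta_iL_{\sigma_i}(\omega^{1-q})$. Start from the representation

$$x^q=\frac{\sin\pi(q-1)}{\pi}\int_0^\infty\frac{x^2}{x+u}\,u^{q-2}du.$$

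With $E_u=\tau(\tau+u)^{-1}$, differentiation gives

$$L_\tau(G)=\tau^{q-1}G+G\tau^{q-1}-\Lambda_\tau(G),\qquad \Lambda_\tau(G)=\frac{\sin\pi(q-1)}\pi\int_0^\infty E_uGE_u\,u^{q-2}du. \tag{32}$$

The map $\Lambda_\tau$ is positive, and $\Lambda_\tau(\tau^{1-q})=2-q=t$. Since $\omega^{1-q}\le\sigma_i^{1-q}$, we have $0\le\Lambda_{\sigma_i}(\omega^{1-q})\le t$. The left side of Eq. (31) is therefore at most $2|\varphi(q-1)|+t\delta$, where

$$\varphi(z)=\sum_i\mathrm{Tr}\,\Delta_i\,\sigma_i^z\,\omega^{-z}.$$

For $0\le\mathrm{Re}\,z\le1/2$, operator monotonicity gives $\|\sigma_i^z\omega^{-z}\|_\infty\le1$, and so $|\varphi(z)|\le2\delta$. This settles $q\le3/2$.

For $\mathrm{Re}\,z=1$, we use $\mathrm{Tr}\,\sigma_i\omega^{-1}\sigma_i\le\mathrm{Tr}\,\sigma_i$ and the same inequality for $\rho_i$. They give

$$|\varphi(z)|\le\Big(\sum_i\|\omega^{-1/2}\Delta_i\|_2^2\Big)^{1/2}\Big(\sum_i\|\sigma_i\omega^{-1/2}\|_2^2\Big)^{1/2}\le2.$$

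For $q>3/2$, the three-lines theorem on $1/2\le\mathrm{Re}\,z\le1$ now gives $|\varphi(q-1)|\le2\delta^{2t}$. This proves Eq. (31).

Next we estimate the effect of changing the marginal. Put $V_i=\sigma_i^{1/2}A^{-1/2}$, so that $\sum_iV_i^\dagger V_i=1$. With $M$ as in the lemma, the operator Jensen inequality gives

$$F_q(\sigma)-Q_q(\sigma|\omega)=\mathrm{Tr}\Big[M\sum_iV_i^\dagger\sigma_i^{1-t}V_i\Big]\le\mathrm{Tr}\,MY^{1-t},\qquad Y=\sum_iV_i^\dagger\sigma_iV_i. \tag{33}$$

Each $V_i$ is a contraction, so $\mathrm{Tr}Y\le1$. Furthermore,

$$Y-\frac AW=A^{-1/2}\sum_i\Big(\sigma_i-\frac AW\Big)^2A^{-1/2}\ge0.$$

Hence Eq. (23) gives $\|Y^{1-t}-(A/W)^{1-t}\|_{1/(1-t)}\le(1-1/W)^{1-t}$. By Eq. (21), we also have

$$\mathrm{Tr}\,MA^{1-t}=\mathrm{Tr}A-\mathrm{Tr}A^q\omega^{1-q}\le(1-t)\delta.$$

Hölder's inequality and the lemma now yield

$$F_q(\sigma)-Q_q(\sigma|\omega)\le c(t)\left(1-\frac1W\right)^{1-t}\delta^t+(1-t)\delta. \tag{34}$$

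Finally, $F_q(\rho)\ge Q_q(\rho|\omega)$, because $\rho_B\le\omega$. Adding Eqs. (31) and (34) proves the upper bound in Eq. (8).

### c. Petz form with $0<q<1$

As in Refs. [12,16], we linearize at a point obtained by adding to $\sigma$ a multiple of a positive complement. Put

$$\ell=W-1+W\delta,\qquad \lambda=\delta/\ell\le1,\qquad \tau_i=\sigma_i+\lambda(\omega-\sigma_i).$$

Then $\lambda\omega\le\tau_i\le\omega$ and $\sum_i\mathrm{Tr}(\omega-\sigma_i)\le\ell$. Since $x^q$ is operator monotone, $L_{\tau_i}$ is a positive map. Therefore

$$\tau_i^{1-q}\le\omega^{1-q}\le\lambda^{q-1}\tau_i^{1-q},\qquad q\le L_{\tau_i}(\omega^{1-q})\le q\lambda^{q-1}. \tag{35}$$

Operator concavity gives

$$\rho_i^q-\sigma_i^q\le L_{\tau_i}(\Delta_i)+R_i,\qquad R_i:=\tau_i^q+L_{\tau_i}(\sigma_i-\tau_i)-\sigma_i^q\ge0.$$

We multiply by $\omega^{1-q}$, take traces and sum. Since $\sum_i\mathrm{Tr}\Delta_i=0$, Eq. (35) bounds the contribution of the first term by $q\delta(\lambda^{q-1}-1)$.

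For the second term, $\tau_i\ge\sigma_i$ implies $\mathrm{Tr}\,\sigma_i^q\tau_i^{1-q}\ge\mathrm{Tr}\,\sigma_i$. Hence

$$\mathrm{Tr}R_i\omega^{1-q}\le\lambda^{q-1}\mathrm{Tr}R_i\tau_i^{1-q}\le(1-q)\lambda^q\,\mathrm{Tr}(\omega-\sigma_i).$$

Together these give

$$Q_q(\rho|\omega)-Q_q(\sigma|\omega)\le q\delta(\lambda^{q-1}-1)+(1-q)\lambda^q\ell=\ell^{1-q}\delta^q-q\delta. \tag{36}$$

Operator concavity also gives $\sum_i\sigma_i^q\le W^{1-q}A^q$. Since $\omega^{1-q}\ge A^{1-q}$, Eq. (21) yields

$$Q_q(\sigma|\omega)-F_q(\sigma)\le W^{1-q}\,\mathrm{Tr}A^q\left(\omega^{1-q}-A^{1-q}\right)\le(1-q)W^{1-q}\delta. \tag{37}$$

As $F_q(\rho)\le Q_q(\rho|\omega)$, Eqs. (36) and (37) prove the upper bound in Eq. (7).

### d. Sandwiched form

- $q>1$;

Put $t=1/q$. By Eq. (22), every $G\ge0$ satisfies

$$\sum_i\mathrm{Tr}(V_iGV_i^\dagger)^q\le\sum_i\mathrm{Tr}\,G^q(V_i^\dagger V_i)^q\le\mathrm{Tr}\,G^q.$$

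The choice $G=A^t$ gives $\tilde F_q(\sigma)$ on the left, and the choice $G=A^t-M$ gives $\tilde Q_q(\sigma|\omega)$. Both are at most $1$. By the triangle inequality, their $q$th roots differ by at most $\|M\|_q$. The lemma therefore gives

$$\tilde F_q(\sigma)-\tilde Q_q(\sigma|\omega)\le q\,c(t)\,\delta^t. \tag{38}$$

On unnormalized ensembles, $\tilde F_q$ is homogeneous of degree one and convex [24], hence subadditive. Following Ref. [11], write $\sigma+\nu=\rho+\nu'$ with $\nu_i'=(-\Delta_i)_+$. The marginal of $\sigma+\nu$ is $\omega$, and $\tilde Q_q$ is increasing in its first argument. Thus

$$\tilde Q_q(\sigma|\omega)\le\tilde F_q(\sigma+\nu)\le\tilde F_q(\rho)+\tilde F_q(\nu')\le\tilde F_q(\rho)+\delta.$$

With Eq. (38), this proves Eq. (11).

- $1/2\le q<1$;

Put $h=(1-q)/q\le1$. As in Ref. [14], we use $\rho_i\le\sigma_i+\nu_i$ and Rotfel'd's inequality $\mathrm{Tr}(G+H)^q\le\mathrm{Tr}G^q+\mathrm{Tr}H^q$. Together with Hölder's inequality, they give

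$$\tilde F_q(\rho)\le\tilde Q_q(\sigma|\rho_B)+\sum_i(\mathrm{Tr}\,\nu_i)^q\le\tilde Q_q(\sigma|\omega)+W^{1-q}\delta^q. \tag{39}$$

The function $G\mapsto\sum_i\mathrm{Tr}(\sigma_i^{1/2}G\sigma_i^{1/2})^q$ is concave. Its gradient at $G=A^h$ is

$$q\sum_iA^{-h/2}\left(A^{h/2}\sigma_iA^{h/2}\right)^qA^{-h/2}\le qW^{1-q}A^{1-h},$$

where the inequality follows from operator concavity. Since $\omega^h\ge A^h$, Eq. (21) gives

$$\tilde Q_q(\sigma|\omega)-\tilde F_q(\sigma)\le qW^{1-q}\,\mathrm{Tr}A^{1-h}(\omega^h-A^h)\le(1-q)W^{1-q}\delta.$$

With Eq. (39), this proves Eq. (10) and completes the proof of the theorem.

### e. Fully quantum systems

For a state $\varrho$ on $\mathbb C^d\otimes B$, put $F_q(\varrho)=\mathrm{Tr}\,\varrho^q(1\otimes\varrho_B)^{1-q}$, and define $\tilde F_q(\varrho)$ analogously. The usual superdense coding maps identify this problem with the case $W=d^2$.

Given $\varrho$, let $U_1,\dots,U_{d^2}$ be the Weyl unitaries on $\mathbb C^d$, and put $\rho_i=d^{-2}U_i\varrho U_i^\dagger$. The marginal of this ensemble is $(1/d)\otimes\varrho_B$, which commutes with every $U_i$.

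Conversely, given an ensemble with $W=d^2$, put $\varrho=\sum_i|\Psi_i\rangle\langle\Psi_i|\otimes\rho_i$. Here the $\Psi_i$ form a maximally entangled basis of $\mathbb C^d\otimes\mathbb C^d$, and the second factor is counted as part of the memory. The marginal of the memory is then $(1/d)\otimes\rho_B$.

Both maps preserve the trace distance. In both, $F_q(\varrho)=d^{q-1}F_q(\rho)$ and $\tilde F_q(\varrho)=d^{q-1}\tilde F_q(\rho)$. The fully quantum moduli are therefore exactly

$$d^{q-1}\,\Omega_q(d^2,\delta)\qquad\text{and}\qquad d^{q-1}\,\tilde\Omega_q(d^2,\delta). \tag{40}$$

Equation (12) holds with $W=d^2$. The stability statements also carry over. Since the entropy can now be negative, its change is measured relative to $|d^{1-q}-d^{q-1}|/|1-q|$, which is the length of its range (for $q\le2$ in the Petz case).

## V. CONCLUSION

The stability of the Tsallis entropy survives conditioning on an arbitrary quantum memory, for $q<2$ in the Petz form and for all $q\ge1/2$ in the sandwiched form. The optimal exponents are $1-|1-q|$ and $\min\{q,1/q\}$, respectively. For the Petz form, the leading constant is exact for every number of states. For $q>1$, a classical memory leaves the entropy Lipschitz continuous, whereas a quantum memory lowers the exponent and, in the Petz form, destroys continuity from $q=2$ onward.

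We have not determined the moduli exactly at finite $\delta$, except for the Petz form with $q\ge2$. The best leading constant of the sandwiched form also remains open. For $q>1$, it lies between the values in Eqs. (20) and (11).
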